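# The Largest Photon-Photon Phase Shift in Colliding Laser Beam Interferometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest polarization-averaged phase shift that one light pulse can induce in another through the Euler-Heisenberg interaction is determined exactly, for given pump energy and spectral moments and with no restriction on focusing, duration, or geometry. It is attained only by matched electromagnetic knots of equal helicity. For separable beams, no choice of polarizations can add more than 27%. Two 1 J optical knots would exceed the shot-noise threshold in a single collision.

---

The interaction of light with light at low energies was computed by Euler, Kockel, and Heisenberg in 1935–36 [1]. Its high-energy counterpart has been seen with the quasi-real photons that accompany heavy ions [2]. For freely propagating beams it remains unobserved, the latest limit on the cross section being $7\times10^4$ times the prediction [3].

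In 1993 Partovi [4] proposed to detect it by colliding laser beam interferometry (CLBI), in which a pump beam shifts the phase of a counter-propagating probe. Luiten and Petersen [5] raised the signal by storing synchronized, focused pulses. Recent proposals use megawatt continuous-wave resonators for four-wave mixing [6] or for phase measurement [7]. Others have considered dipole pulses, which maximize the focal field [8], or have optimized beam parameters numerically [9]. Each of these works selects a family of fields. The general bound of Ref. [10] takes the peak vacuum polarizability and the interaction time as given, so it does not say how large a shift a given amount of light can produce.

This Letter carries out the optimization over all free fields. Let the pump contain $N_2$ photons, and let $\langle\omega^2\rangle_1$ and $\langle\omega^2\rangle_2$ be the mean square photon energies of probe and pump (natural units are used until stated otherwise). Thus $N_2\langle\omega^2\rangle_2$ is the pump energy $\mathcal E_2$ times the centroid of its energy spectrum. Let $\phi$ be the phase shift of the probe, and $\bar\phi$ its mean over two orthogonal probe polarizations. The two coincide if either beam has a definite helicity or is unpolarized, the latter being the case assumed in Ref. [4]. We shall prove that, for independent lasers and to leading order in $\alpha$ and $\omega/m$,

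$$
\bar\phi\;\le\;\phi_0\equiv\frac{22\,\alpha^2}{225\,\pi m^4}\,N_2\,\langle\omega^2\rangle_2\,\langle\omega^2\rangle_1 , \tag{1}
$$

where $m$ is the electron mass. Equality holds for two Rañada knots [11] of equal size and helicity that collide head on at a common focus, and we find all other cases of equality. For arbitrarily polarized beams that can be separated at the output we also prove $\phi<1.27\,\phi_0$.

The idea is that photons of equal helicity interact in the $s$ wave, and two independent photons cannot be placed entirely in that wave. Two scalar quanta can, which is why the Cauchy-Schwarz inequality yields the sharp space-time estimates for scalar waves found by Foschi and by Bez, Jeavons, and Ozawa [12]. Foschi's estimate, applied to each field component, gives Eq. (1) with a constant five times too large. We obtain the exact constant from an inequality that is proved by adding a third particle.

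We begin by expressing the phase shift in partial waves. In terms of $\mathbf R=(\mathbf E+i\mathbf B)/\sqrt2$, the interaction Lagrangian [1] is

$$
\mathcal L=\kappa\left[11\,|\mathbf R\cdot\mathbf R|^2-3\,\mathrm{Re}\,(\mathbf R\cdot\mathbf R)^2\right],\qquad \kappa=\frac{\alpha^2}{45m^4}. \tag{2}
$$

Label a photon momentum by a spinor $z=(u,v)\in\mathbb C^2$ through $k^\mu=z^T\sigma^\mu\bar z$, so that $\omega=|z|^2$. After integration over the phase of $z$, the measure $d^4z$ becomes $(\pi/4)\,d^3k/\omega$. Define

$$
\mathbf e(z)=\big(\bar u^2-\bar v^2,\ i(\bar u^2+\bar v^2),\ -2\bar u\bar v\big),\qquad [12]=u_1v_2-v_1u_2 .
$$

Then $|\mathbf e|^2=2\omega^2$ and

$$
\mathbf e(z_1)\cdot\mathbf e(z_2)=-2\,\overline{[12]}^{\,2},\qquad |[12]|^2=\xi\,\omega_1\omega_2,\qquad \xi=\tfrac12(1-\hat{\mathbf k}_1\cdot\hat{\mathbf k}_2)\le1 . \tag{3}
$$

We say that a function has *charge* $n$ if $\psi(e^{i\vartheta}z)=e^{in\vartheta}\psi(z)$. Every free field can be written as

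$$
\mathbf R(x)=\frac1{2\pi^2}\int d^4z\;\mathbf e(z)\left[\psi_+(z)\,e^{-ik\cdot x}+\bar\psi_-(z)\,e^{ik\cdot x}\right], \tag{4}
$$

where $\psi_\pm$ has charge $\pm2$. The energy is $\int d^3x\,|\mathbf R|^2=\int d^4z\,\omega(|\psi_+|^2+|\psi_-|^2)$, so $\|\psi_\pm\|^2$ counts the photons of helicity $\pm1$.

Now put $\psi=\sqrt{N_1}e^{i\theta_1}f+\sqrt{N_2}e^{i\theta_2}g$, where $f=(f_+,f_-)$ and $g=(g_+,g_-)$ are the normalized probe and pump modes, with finite $\langle\omega^2\rangle$. To first order the collision changes $\psi$ by $i\,\delta S/\delta\bar\psi$, where $S=\int d^4x\,\mathcal L$ is evaluated on the free field. Since the lasers are independent, we average over $\theta_1$ and $\theta_2$. The probe then acquires the phase $\partial S/\partial N_1$, and $\phi$ is the part proportional to $N_2$. Let $\mathbf F_\pm$ and $\mathbf G_\pm$ be the two terms of Eq. (4) for $f$ and for $g$. Expanding Eq. (2) gives

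$$
\begin{aligned}
\phi=4\kappa N_2\int d^4x\,\Big\{&11\sum_{s,s'=\pm}|\mathbf F_s\cdot\mathbf G_{s'}|^2+22\,\mathrm{Re}\,(\mathbf F_+\cdot\mathbf F_-)\overline{(\mathbf G_+\cdot\mathbf G_-)}\\
&-6\,\mathrm{Re}\big[(\mathbf F_+\cdot\mathbf G_+)(\mathbf F_-\cdot\mathbf G_-)+(\mathbf F_+\cdot\mathbf G_-)(\mathbf F_-\cdot\mathbf G_+)\\
&\qquad\quad+(\mathbf F_+\cdot\mathbf F_-)(\mathbf G_+\cdot\mathbf G_-)\big]\Big\}.
\end{aligned} \tag{5}
$$

Turning the polarization of every plane wave in the probe by $90^\circ$ multiplies both $\mathbf F_+$ and $\mathbf F_-$ by $i$. This reverses every term except the first sum, which is therefore $\bar\phi$. The other terms need coherence between the two helicities in both beams.

The $x$ integration imposes $k_1+k_2=k_3+k_4$. Regard $Z=(z_1,z_2)$ as a $2\times2$ matrix. Its total momentum is encoded in $ZZ^\dagger$, so the pairs with the same total momentum are $ZU$ with $U\in U(2)$ [13]. Their total measure is

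$$
\int d^4z_3\,d^4z_4\,\delta^4(k_1+k_2-k_3-k_4)=(\pi/4)^2\,2\pi=\pi^3/8 .
$$

Each integrand is independent of the phases of the $z_j$, so we may take $U\in SU(2)$:

$$
z_3=\beta z_1+\gamma z_2,\qquad z_4=-\bar\gamma z_1+\bar\beta z_2,\qquad |\beta|^2+|\gamma|^2=1 .
$$

By Eq. (3), every term of Eq. (5) becomes an integral over $Z$ and a normalized average over $U$, with the prefactor $4(2\pi)^4(\pi^3/8)/(2\pi^2)^4=1/2\pi$. Three kernels occur:

$$
\begin{aligned}
++\to++:&\quad \overline{[12]}^{\,2}[34]^2=|[12]|^4,\\
+-\to+-:&\quad \overline{[14]}^{\,2}[32]^2=\beta^4\,|[12]|^4,\\
++\to--:&\quad \overline{[12]^2[34]^2+[14]^2[32]^2+[13]^2[24]^2}=(1+|\beta|^4+|\gamma|^4)\,\overline{[12]}^{\,4}.
\end{aligned}
$$

In terms of Wigner functions, $\beta^4=D^2_{22}(U)$ and $1+|\beta|^4+|\gamma|^4=\frac53+\frac13D^2_{00}(U)$. Let $\Pi_J$ be the orthogonal projection onto spin $J$ for the action $Z\mapsto ZU$, and set

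$$
\Psi_+=\overline{[12]}^{\,2}f_+\otimes g_+,\qquad \Psi_-=[12]^2f_-\otimes g_-,
$$

$$
\chi=|[12]|^2f_+\otimes g_-,\qquad \chi'=|[12]|^2g_+\otimes f_- .
$$

Schur orthogonality replaces each spin-2 Wigner function by $\Pi_2/5$, and we obtain

$$
\begin{aligned}
\phi=\frac{2\kappa N_2}{5\pi}\Big\{&55\|\Pi_0\Psi_+\|^2+55\|\Pi_0\Psi_-\|^2+11\|\Pi_2(\chi+\chi')\|^2\\
&-\mathrm{Re}\,\langle\Psi_-,(50\Pi_0+2\Pi_2)\Psi_+\rangle\Big\},
\end{aligned} \tag{6}
$$

$$
\bar\phi=\frac{22\kappa N_2}{5\pi}\Big\{5\|\Pi_0\Psi_+\|^2+5\|\Pi_0\Psi_-\|^2+\|\Pi_2\chi\|^2+\|\Pi_2\chi'\|^2\Big\}. \tag{7}
$$

No paraxial or narrow-band approximation has been made.

The main step is the following limit on the $s$-wave content of a product state. *If $F$ and $G$ are square integrable on $\mathbb C^2$ and both have charge $n\ge0$, then*

$$
\|\Pi_0(F\otimes G)\|^2\le\frac{\|F\|^2\|G\|^2}{n+1}. \tag{8}
$$

To prove it, normalize $F$ and $G$, and let $h$ be the unit vector along $\Pi_0(F\otimes G)$, which we may assume is nonzero. Then $h(ZU)=(\det U)^nh(Z)$ for all $U\in U(2)$. Introduce a third particle [14] by setting

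$$
\Phi(z_1,z_2,z_3)=h(z_1,z_2)\,G(z_3).
$$

If $T$ exchanges $z_2$ and $z_3$, the Cauchy-Schwarz inequality gives

$$
\langle\Phi,T\Phi\rangle=\int d^4z_1\left|\int d^4z_2\,h(z_1,z_2)\bar G(z_2)\right|^2\ge|\langle F\otimes G,h\rangle|^2=\|\Pi_0(F\otimes G)\|^2 . \tag{9}
$$

View $W=(z_1,z_2,z_3)$ as a $2\times3$ matrix, and let $U(3)$ act unitarily by

$$
\rho(U)\Phi(W)=(\det U)^{-n}\,\Phi(WU).
$$

The vector $\Phi$ is fixed by $U(2)\times U(1)$. We use the standard description of the spherical functions of the complex projective plane [15]. The irreducible representations of $U(3)$ that contain such a fixed vector have highest weights $(\ell,0,-\ell)$, $\ell=0,1,\dots$. In each of them the fixed vector is unique up to a factor, and its normalized diagonal matrix element is the Jacobi polynomial $P^{(1,0)}_\ell(2|U_{33}|^2-1)/(\ell+1)$. At $U_{33}=0$ this equals $(-1)^\ell/(\ell+1)$. The exchange $T$ has $U_{33}=0$ and determinant $-1$. Hence

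$$
\langle\Phi,T\Phi\rangle=\sum_\ell w_\ell\,\frac{(-1)^{\ell-n}}{\ell+1},\qquad w_\ell\ge0,\quad\sum_\ell w_\ell=1, \tag{10}
$$

where $w_\ell$ is the squared norm of the part of $\Phi$ of type $\ell$.

We claim that $w_\ell=0$ for $\ell<n$. The decomposition into types can be made on each $U(3)$ orbit separately. Three vectors in $\mathbb C^2$ are linearly dependent, so every orbit contains a point $W_0$ whose third column vanishes. This point is fixed by $U_\vartheta=\mathrm{diag}(1,1,e^{i\vartheta})$. On an irreducible space of functions on the orbit, evaluation at $W_0$ is thus a nonzero linear functional that $\rho(U_\vartheta)$ multiplies by $e^{-in\vartheta}$. In the representation $(\ell,0,-\ell)$, however, the eigenvalues of $U_\vartheta$ are $e^{ij\vartheta}$ with $|j|\le\ell$. Therefore $\ell\ge n$. The sum in Eq. (10) is then at most $1/(n+1)$, and Eq. (8) follows from Eq. (9).

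Photons have $n=2$, but the factor $|[12]|^2$ in the interaction lets us use Eq. (8) with $n=4$. For a polynomial $p(u,v)$ write $\tilde p(u,v)=\overline{p(-\bar v,\bar u)}$, and let $(\tau_1,\tau_2,\tau_3)=(u^2,\sqrt2\,uv,v^2)$. Then

$$
[12]^2=\sum_i\tau_i(z_1)\,\tilde\tau_i(z_2),\qquad\sum_i|\tau_i|^2=\sum_i|\tilde\tau_i|^2=\omega^2 .
$$

Since $[12]$ is invariant under $SU(2)$, replacing $\overline{[12]}^{\,2}$ by $[12]^2$ leaves $\|\Pi_0\Psi_+\|$ unchanged. The functions $\tau_if_+$ and $\tilde\tau_ig_+$ have charge 4. With $\mu_\pm=\|\omega f_\pm\|^2$ and $\nu_\pm=\|\omega g_\pm\|^2$, it follows that

$$
\|\Pi_0\Psi_+\|=\Big\|\sum_i\Pi_0(\tau_if_+\otimes\tilde\tau_ig_+)\Big\|\le\frac1{\sqrt5}\sum_i\|\tau_if_+\|\,\|\tilde\tau_ig_+\|\le\sqrt{\frac{\mu_+\nu_+}5}. \tag{11}
$$

Complex conjugation gives the corresponding bound for $\Psi_-$. Equation (3) gives $\|\chi\|^2\le\mu_+\nu_-$ and $\|\chi'\|^2\le\mu_-\nu_+$. The braces in Eq. (7) are therefore at most $(\mu_++\mu_-)(\nu_++\nu_-)=\langle\omega^2\rangle_1\langle\omega^2\rangle_2$. This proves Eq. (1).

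To see that the bound is reached, take $F=p\,e^{-a\omega}$ and $G=q\,e^{-a\omega}$, with $a>0$ and $p,q$ homogeneous polynomials of degree $n$. The factor $e^{-a(\omega_1+\omega_2)}$ is invariant under $SU(2)$, and the only invariant polynomial of degree $2n$ is $[12]^n$. So $\Pi_0$ reduces to the projection onto the singlet of two spins $n/2$. Up to a fixed phase, the singlet amplitude is

$$
\langle\tilde p\,e^{-a\omega},\,q\,e^{-a\omega}\rangle\big/\sqrt{n+1}, \tag{12}
$$

and Eq. (8) is saturated exactly when $q\propto\tilde p$. Now choose

$$
f_+\propto p(z)\,e^{-a\omega},\qquad g_+\propto\tilde p(z)\,e^{-a\omega},\qquad f_-=g_-=0, \tag{13}
$$

with $p$ any nonzero quadratic form. By Eq. (12) the three terms in Eq. (11) are in phase and have magnitudes $\|\tau_if_+\|^2/\sqrt5$. Their sum is $\mu_+/\sqrt5$, and $\nu_+=\mu_+$. Hence $\phi=\bar\phi=\phi_0$.

These pulses have $\langle\omega\rangle=2/a$ and $\langle\omega^2\rangle=5/a^2$. By choosing $a$ and $N_2$, one attains the bound for any prescribed values of $\langle\omega^2\rangle_1$ and $N_2\langle\omega^2\rangle_2$. For $p=u^2$, the Gaussian integral in Eq. (4) gives

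$$
\mathbf F_+\propto\frac{\big(X^2-Y^2,\ i(X^2+Y^2),\ -2XY\big)}{[(a+it)^2+|\mathbf x|^2]^3},\qquad X=a+i(t+x_3),\quad Y=i(x_1+ix_2). \tag{14}
$$

This is Rañada's knot. Its partner, $\tilde p=v^2$, is the same field turned through $180^\circ$ so as to travel the other way. The two carry angular momenta $\pm1$ per photon along the axis and are thus orthogonal at every frequency.

*Up to a common space-time translation and a reflection, Eq. (13) gives all cases of equality in Eq. (1).* To show this, suppose first that Eq. (8) is saturated, so that $w_n=1$. At a point $W_0$ of rank two, the derivatives $\partial/\partial\bar z_3$ are tangent to the orbit. They define functionals that $\rho(U_\vartheta)$ multiplies by $e^{-i(n+1)\vartheta}$, and so they vanish on functions of type $\ell=n$. Carrying this statement along the orbit, and using $[23]z_1+[31]z_2+[12]z_3=0$, we find

$$
\Big([23]\frac{\partial}{\partial\bar z_1}+[31]\frac{\partial}{\partial\bar z_2}+[12]\frac{\partial}{\partial\bar z_3}\Big)\Phi=0
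$$

in the sense of distributions. Where $[12]\ne0$ we may write $h=[12]^n\eta(K)$ with $K=ZZ^\dagger$. The equation then reads

$$
\eta\,\frac{\partial G}{\partial\bar z^{\,j}}=G\sum_i z^i\frac{\partial\eta}{\partial K_{ij}},
$$

where $z^i$ are the components of $z_3$. The variables separate, so $\partial G/\partial\bar z=-Mz\,G$ and $\eta\propto e^{-\mathrm{tr}\,MK}$ for a constant matrix $M$. Thus $Ge^{z^\dagger Mz}$ is entire. Having charge $n$, it is a homogeneous polynomial of degree $n$. The same holds for $F$, with the same $M$, because $h$ determines $M$.

Now suppose that $\bar\phi=\phi_0$. Since $\xi<1$ almost everywhere, we need $\mu_+\nu_-=\mu_-\nu_+=0$. Both beams therefore have the same single helicity, say positive. The three terms in Eq. (11) must saturate Eq. (8) with a common $h$. Hence $f_+=p\,e^{-z^\dagger Mz}$ and $g_+=q\,e^{-z^\dagger Mz}$. Here $p$ is a quadratic form because $u^2p$ and $v^2p$ are both quartic forms, and likewise for $q$.

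A translation removes the anti-Hermitian part of $M$, and square integrability makes the remainder positive definite. Applying Eq. (12) in the variable $M^{1/2}z$ gives $\tilde\tau_iq\propto\tau_i^{\,\#}p^{\#}$, where $\#$ is the tilde operation in that variable. Dividing the relations for $i=1$ and $i=2$ gives $u^\#\propto v$, which says that $M$ is diagonal. This holds for every orientation of the spatial axes, so $M$ is a multiple of the identity. Then $q\propto\tilde p$, as claimed.

We turn next to the unaveraged shift. Assume that $f$ and $g$ are orthogonal at each frequency, as they are when the beams can be separated by color, polarization, or spatial mode. Then $\langle\omega f_+,\omega g_+\rangle=-\langle\omega f_-,\omega g_-\rangle$, and

$$
\|\chi+\chi'\|^2\le\|\omega f_+\otimes\omega g_-+\omega g_+\otimes\omega f_-\|^2=\mu_+\nu_-+\mu_-\nu_+-2|\langle\omega f_+,\omega g_+\rangle|^2. \tag{15}
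$$

Also $0\le50\Pi_0+2\Pi_2\le48\Pi_0+2$ and $\|\Psi_\pm\|^2\le\mu_\pm\nu_\pm$. By Eq. (11) and the Cauchy-Schwarz inequality, the last term of Eq. (6) has modulus at most

$$
\tfrac{58}5\sqrt{\mu_+\mu_-\nu_+\nu_-}\le\tfrac{29}{10}\langle\omega^2\rangle_1\langle\omega^2\rangle_2 .
$$

The other terms total at most $11\langle\omega^2\rangle_1\langle\omega^2\rangle_2$. For all polarizations, therefore,

$$
|\phi|\le\tfrac{139}{110}\,\phi_0<1.27\,\phi_0 . \tag{16}
$$

The extra factor can be dropped if both pulses are superpositions of electric and magnetic dipole waves about a common center, with arbitrary time profiles. On dipole waves of helicity $\pm1$, the Wigner-Eckart theorem replaces $\hat{\mathbf k}$ by $\pm\mathbf S/2$, and $\hat k_i\hat k_j-\delta_{ij}/3$ by $(S_iS_j+S_jS_i)/10-2\delta_{ij}/15$, where $\mathbf S$ is a spin 1. The constants follow from $\langle\cos\theta\rangle=1/2$ and $\langle\cos^2\theta\rangle=2/5$ for the pattern $(1+\cos\theta)^2$. For opposite helicities $\xi^2$ is then replaced by

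$$
\tfrac14\left[\tfrac43+\tfrac12\sigma+\tfrac1{25}\left(\sigma^2+\tfrac12\sigma-\tfrac43\right)\right]\le\tfrac{23}{50},\qquad\sigma=\mathbf S_1\cdot\mathbf S_2\in\{1,-1,-2\}.
$$

This factor multiplies the right side of Eq. (15). Since $11\cdot\frac{23}{50}+\frac{29}5=10.86$, the braces in Eq. (6) are at most

$$
11(\mu_+\nu_++\mu_-\nu_-)+10.86\,(\mu_+\nu_-+\mu_-\nu_+),
$$

and so $\phi\le\phi_0$. The electric and magnetic dipole pulses of Ref. [8] contain both helicities equally. Any separable, concentric pair of them therefore gives a strictly smaller shift than the knots.

We can now compare the optimum with existing designs at equal pump energy and spectral moments. For antiparallel beams, the first sum in Eq. (5) reproduces the refractivity of Ref. [4], namely $44\alpha^2/45m^4$ times the pump energy density. For paraxial beams of frequency $\omega$ and effective overlap area $A$, this gives

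$$
\bar\phi=\frac{22\,\alpha^2\,\omega\,\mathcal E_2}{45\,m^4A},\qquad\frac{\phi_0}{\bar\phi}=\frac{\omega^2A}{5\pi}. \tag{17}
$$

The formula applies to one collision of short pulses, and equally to one pass through a standing wave of stored energy $\mathcal E_2$. For the parameters of Ref. [4], $A=10^{-5}\,\mathrm m^2$ and a reduced wavelength of $10^{-7}$ m, the knots gain a factor of $6\times10^7$. For Gaussian standing waves in a cavity of length $L$, as in Ref. [7], the overlap obeys $\int dx_3/\pi w^2(x_3)\le\pi/\lambda$, where $w$ is the beam radius. The gain is then at least $4L/5\lambda$, or $8\times10^5$ for $L=1$ m and $\lambda=1\,\mu$m. For the focused pulses of Ref. [5], with $A=\pi w^2$, $w=10\,\mu$m, and $\lambda=800$ nm, it is about $1200$.

A coherent probe read by homodyne detection has phase noise $\phi_{\rm shot}=1/(2\sqrt{N_1})$. In SI units, let $\hbar ck=2\pi\hbar c/\lambda$ be the mean photon energy of the knots, $\mathcal E_1$ the probe energy, and $u_e=m^4c^5/\hbar^3=1.42\times10^{24}\ \mathrm{J/m^3}$. Then $\phi_0=11\alpha^2k^3\mathcal E_2/(72\pi u_e)$, and the signal-to-noise ratio of one collision is

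$$
\frac{\phi_0}{\phi_{\rm shot}}=\frac{11\alpha^2k^3\mathcal E_2}{36\pi u_e}\left(\frac{\mathcal E_1}{\hbar ck}\right)^{1/2}\approx2.0\;\frac{\mathcal E_2}{1\,\mathrm J}\left(\frac{\mathcal E_1}{1\,\mathrm J}\right)^{1/2}\left(\frac{1\,\mu\mathrm m}{\lambda}\right)^{5/2}. \tag{18}
$$

At these values $\phi_0=4.5\times10^{-10}$ rad. The peak fields are of order $10^{-3}$ of the critical field, so Eq. (2) applies. Repeated collisions and squeezed readout [10] would improve the sensitivity further [16].

To conclude, Eq. (1) is the exact optimum of polarization-averaged CLBI per collision, and Eq. (13) lists the fields that reach it. The optimum over all polarizations lies between $\phi_0$ and $1.27\,\phi_0$, and we have not determined it exactly. The bounds concern the phase of the probe mode and do not cover the counting of photons scattered into other modes. The optimal fields are single-cycle pulses converging from the full solid angle, so Eq. (18) is a shot-noise limit rather than an apparatus design. It shows that joule-level pulses suffice in principle without a resonator, and Eq. (17) shows how much of that signal present geometries leave unused.
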